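\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rS}{\mathsf{S}}

\title{\textbf{Counting anticommuting Pauli pairs faster and at larger locality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum software often needs to know how many pairs in a list of Pauli strings anticommute.
For $m$ strings of weight at most $k$, Cha and Lee compute this number in expected time $O(mk3^k)$ and space $O(mk2^k)$.
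We give a deterministic algorithm with time $O(2.41^k m)$ and space $O(mk^2)$.
Its base is below $1+\sqrt2$, which we show to be the optimal base for cancellation-free pattern dictionaries.
A second deterministic algorithm takes time $m^{2-1/O(\log\lambda)}$ for $k\le\lambda\log_2 m$, on any number of qubits.
This extends truly subquadratic counting from $k<\log_3 m$ to every $k=O(\log m)$.
A reduction shows that the range cannot be extended further unless the Orthogonal Vectors conjecture fails.
\end{abstract}

\section{Introduction}

An operator on $n$ qubits is a matrix of exponential size, but many operators of interest have short expansions in tensor products of the one-qubit matrices $I,X,Y,Z$. These products are the Pauli strings. Any two of them commute or anticommute, and this relation underlies stabilizer simulation \cite{AG} and the grouping of Hamiltonian terms for joint measurement \cite{YVI}.

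We study the following task. Given $m$ Pauli strings, each acting nontrivially on at most $k$ qubits, count the anticommuting pairs exactly, and exhibit one if the count is positive. Testing all pairs takes $O(m^2k)$ time. Testing only pairs with overlapping supports \cite{PE} is still quadratic in the worst case. Freivalds' test \cite{Fre} decides whether the count is zero in $O(mk)$ time, but it can err and it does not give the count. Cha and Lee \cite{CL} obtained the exact count in expected time $O(mk3^k)$ from a dictionary of labeled subpatterns and a subset zeta identity. We know of no better bound in terms of $m$ and $k$.

The closest general results concern counting orthogonal vectors in dimension $d$. Chan and Williams \cite{CW} achieve time $m^{2-1/O(\log c)}$ for $d=c\log m$. Sparse factorizations of Kronecker powers \cite{JS,AGP} give time $\widetilde O(1.2^dm)$ over the integers \cite{Ye} and $\widetilde O(1.36^dm)$ modulo two \cite{AL}. Yao, Wang and Liu \cite{YWL} gain further on long lists by merging records. In the symplectic encoding of Pauli strings the dimension is $d=2n$, and $n$ may be as large as $mk$, so these bounds do not exploit locality.

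In this work, we improve the time, the space and the range of locality of \cite{CL}, and we remove the randomness.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Time & Space & Guarantee\\
\midrule
Cha and Lee \cite{CL} & $O(mk3^k)$ & $O(mk2^k)$ & expected\\
Theorem~\ref{thm:main} & $O(2.41^km)$ & $O(mk^2)$ & deterministic\\
Theorem~\ref{thm:log}, for $k\le\lambda\log m$ & $m^{2-1/(300\log\lambda)}\polylog m$ & at most the time & deterministic\\
\bottomrule
\end{tabular}
\end{center}

Both algorithms start from the identity of \cite{CL}. The first splits the count into subproblems on ternary words. Sharing the work evenly between the two members of a pair, a standard device for Kronecker powers \cite{JS,AGP}, gives the base $1+\sqrt2=2.4142\ldots$, and cancellation-free dictionaries cannot do better (Proposition~\ref{prop:dict}). To get below this base we treat long and short subproblems differently. On long ones we use a signed recursion and merge equal words. Merging goes back to Yates \cite{Yat}, our way of bounding the merged lists is an instance of the interpolation in \cite{YWL}, and signs are used in \cite{Ye} to beat cancellation-free schemes for partial match. On short subproblems, the new ingredient is an inequality (Lemma~\ref{lem:six}) which implies that, on every input, most branches can be finished cheaply.

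The second algorithm follows the grouping strategy of \cite{CW}. It truncates the zeta identity modulo a power of two, and it removes the dependence on $n$ by the heavy--light method of Yuster and Zwick \cite{YZ}.

\section{Preliminaries}

Logarithms are to base two, except for $\ln$. We write $[n]=\{1,\dots,n\}$ and $\calP=\{X,Y,Z\}$.

\subsection{Pauli strings and conflicts}

A Pauli string is a word $P\in\{I,X,Y,Z\}^n$, read as a tensor product. Its support is $\supp(P)=\{j:P_j\ne I\}$, and its weight is the size of the support. For $A\subseteq\supp(P)$, the word $P|_A\in\calP^{|A|}$ lists the letters on $A$ in increasing order of qubit. The conflict set of two strings is
\[
\conf(P,Q)=\{j\in\supp(P)\cap\supp(Q):P_j\ne Q_j\}.
\]
Distinct letters of $\calP$ anticommute and all other pairs of letters commute. Hence $P$ and $Q$ anticommute exactly when $|\conf(P,Q)|$ is odd.

\subsection{The zeta identity}

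As in \cite{CL}, we detect this parity with the binomial theorem. For a finite set $C$,
\begin{equation}\label{eq:zeta}
\sum_{A\subseteq C}(-2)^{|A|}=(-1)^{|C|},
\qquad\text{equivalently}\qquad
\sum_{\varnothing\ne A\subseteq C}(-2)^{|A|-1}=\mathbf 1\bigl[\,|C|\text{ is odd}\,\bigr].
\end{equation}

\subsection{Rectangular matrix multiplication}

Only the second algorithm needs the following result.

\begin{lemma}[Coppersmith \cite{Cop}; see the exposition in \cite{WilAPSP}]\label{lem:cop}
Over a prime field, the product of an $N\times D$ matrix and a $D\times N$ matrix with $D\le N^{0.17}$ can be computed deterministically with $N^2\polylog N$ operations.
\end{lemma}

\section{Problem formulation}

The input consists of strings $P^{(1)},\dots,P^{(m)}$ of weights $w_1,\dots,w_m\le k$. Each is given as a list of its non-identity letters and their positions, and repetitions are allowed. The counting problem asks for
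\[
T=\bigl|\{(i,i'):i<i',\ P^{(i)}\text{ and }P^{(i')}\text{ anticommute}\}\bigr|.
\]
Certification asks whether $T=0$. The witness problem asks for an anticommuting pair when $T>0$.

We use a word RAM with words of $\Theta(\log(mk))$ bits, and we measure space in words. We assume that unused qubits have been discarded, so that $n\le mk$. Renumbering the qubits takes $O(mk)$ time by radix sort whenever an index fits in $O(1)$ words. Radix sort also orders all supports within this time.

\section{The bucket and grouping algorithms}

\subsection{Buckets and tables}

A \emph{table of length $t$} is a function $u:\calP^t\to\mathbb Z_{\ge0}$. Its \emph{size} $|u|$ is the number of words with nonzero value. For two tables of length $t$, put
\[
B(u,v)=\sum_{x,x'\in\calP^t}u(x)\,v(x')\prod_{j=1}^t\mathbf 1[x_j\ne x'_j].
\]
If either table has size zero, then $B(u,v)=0$. If $t=0$, then $B(u,v)$ is the product of two numbers. We call these the \emph{trivial cases}.

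The \emph{bucket} of a set $A\subseteq[n]$ is $G_A=\{i:A\subseteq\supp(P^{(i)})\}$. Its table is
\[
D_A(x)=\bigl|\{i\in G_A:P^{(i)}|_A=x\}\bigr|.
\]
Directly from the definitions,
\begin{equation}\label{eq:F}
F(A):=B(D_A,D_A)=\bigl|\{(i,i')\in[m]^2:A\subseteq\conf(P^{(i)},P^{(i')})\}\bigr|.
\end{equation}
The bucket algorithm visits the nonempty buckets depth first and computes $F(A)$ for each.

\subsection{Branching rules}

For a letter $\alpha$, let $u_\alpha(x)=u(\alpha x)$, a table of length $t-1$. Each rule below expresses $B(u,v)$ through three \emph{children}:
\begin{align*}
\rL:\quad B(u,v)&=\sum_{\alpha\in\calP}B\Bigl(u_\alpha,\sum_{\beta\ne\alpha}v_\beta\Bigr),\\
\rR:\quad B(u,v)&=\sum_{\alpha\in\calP}B\Bigl(\sum_{\beta\ne\alpha}u_\beta,v_\alpha\Bigr),\\
\rS_\gamma:\quad B(u,v)&=B(u_\alpha+u_\gamma,v_\beta+v_\gamma)+B(u_\beta+u_\gamma,v_\alpha+v_\gamma)-2B(u_\gamma,v_\gamma).
\end{align*}
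In the last rule $\{\alpha,\beta,\gamma\}=\calP$, and $\gamma$ is called the \emph{pivot}.

\subsection{Schedules and pivots}

For a bucket with $|A|=t\ge1$, fix
\[
\ell=2\lceil\sqrt t\,\rceil,\qquad h=\lceil t/\ell\rceil,\qquad j^*=\ell\lfloor0.99\,t/\ell\rfloor,\qquad\theta=9/17.
\]
Divide the $t$ positions into $h$ consecutive blocks of length $\ell$, the last possibly shorter.

A \emph{schedule} is a word in $\{\rL,\rR\}^\ell$. It is \emph{even} if each rule occurs $\ell/2$ times. To apply it to $(u,v)$, apply its first rule, then apply its second rule to all three children, and so on. This produces $3^\ell$ \emph{descendants} $(u',v')$. The \emph{score} of the schedule is the sum of $\varphi(|u'||v'|)$ over the descendants, where $\varphi(0)=0$ and $\varphi(x)=2^{\lceil\theta\lceil\log x\rceil\rceil}$ for $x\ge1$. The integer $\varphi(x)$ stands in for $x^\theta$ and satisfies $x^\theta\le\varphi(x)\le4x^\theta$.

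The \emph{profile} of a word records how often each letter occurs in each block. A \emph{pivot sequence} assigns a letter to each block. A position of a word is a \emph{hit} if it carries the pivot of its block. The sequence is \emph{good} for a profile if, in every prefix made of whole blocks, the number of hits is at most one third of the prefix length plus $\ell\lceil\sqrt h\,\rceil$.

\subsection{Pseudocode}

Every recursion on a pair of tables answers the trivial cases directly. Children and descendants are generated one at a time, depth first. We set $\max\varnothing=0$.

\medskip
\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Procedure \textsc{Balanced}$(u,v)$}
\begin{enumerate}[nosep]
\item Apply $\rL$ if $|u|\ge|v|$, and $\rR$ otherwise.
\item Return the sum of \textsc{Balanced} over the three children.
\end{enumerate}
\medskip
\textbf{Procedure \textsc{Short}$(u,v,j)$}
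\begin{enumerate}[nosep]
\item If $j=j^*$, return \textsc{Balanced}$(u,v)$.
\item Try all even schedules on $(u,v)$ and keep one of least score.
\item Return the sum of \textsc{Short}$(u',v',j+\ell)$ over its descendants.
\end{enumerate}
\medskip
\textbf{Procedure \textsc{Long}$(D)$}
\begin{enumerate}[nosep]
\item Split $D$ into one table for each profile that occurs.
\item For each ordered pair $(u,v)$ of these tables, equal or not:
\begin{enumerate}[nosep]
\item Find by exhaustive search a pivot sequence that is good for both profiles.
\item Compute $B(u,v)$ recursively, applying at each position the rule $\rS_\gamma$ for the pivot $\gamma$ of its block.
\end{enumerate}
\item Return the sum of the results.
\end{enumerate}
\medskip
\textbf{Procedure \textsc{Visit}$(A,G_A)$}
\begin{enumerate}[nosep]
\item If $A=\varnothing$, set $F\leftarrow m^2$. Otherwise build $D_A$. Set $F\leftarrow\textsc{Short}(D_A,D_A,0)$ if $|D_A|\le2^{|A|}$, and $F\leftarrow\textsc{Long}(D_A)$ if not.
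\item Scan the strings of $G_A$ to form all nonempty buckets $G_{A\cup\{j\}}$ with $j>\max A$.
\item Return $F-2\sum_j\textsc{Visit}(A\cup\{j\},G_{A\cup\{j\}})$, summed over these buckets.
\end{enumerate}
\medskip
\textbf{Procedure \textsc{Count}}
\begin{enumerate}[nosep]
\item Return $\bigl(m^2-\textsc{Visit}(\varnothing,[m])\bigr)/4$.
\end{enumerate}
\end{minipage}}

\subsection{Grouping}

The second algorithm has an integer parameter $r\ge1$. Put $g=2^{\lfloor(r-1)/2\rfloor}$, so that $2^{r-2}\le g^2<2^r$. Divide the input into $N=\lceil m/g\rceil$ groups of at most $g$ strings. Define matrices $U$ and $W$ with a row for each group $\Gamma$ and a column for each pair $(A,x)$ with $1\le|A|\le r$ and $x\in\calP^{|A|}$:
\begin{align*}
U[\Gamma,(A,x)]&=(-2)^{|A|-1}\,\bigl|\{P\in\Gamma:A\subseteq\supp(P),\ P|_A\text{ differs from }x\text{ in every position}\}\bigr|,\\
W[\Gamma,(A,x)]&=\bigl|\{Q\in\Gamma:A\subseteq\supp(Q),\ Q|_A=x\}\bigr|.
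\end{align*}
Strings are counted with multiplicity, and only nonzero entries are stored. The grouping algorithm computes $UW^{\mathsf T}$, replaces each entry by its residue in $\{0,\dots,2^r-1\}$, and returns half the sum of the residues.

\section{Correctness}

\begin{lemma}\label{lem:rules}
The rules $\rL$, $\rR$ and $\rS_\gamma$ are identities.
\end{lemma}

\begin{proof}
Separating the first position gives $B(u,v)=\sum_{\alpha\ne\beta}B(u_\alpha,v_\beta)$. Since $B$ is bilinear, $\rL$ and $\rR$ are regroupings of these six terms. The first two terms of $\rS_\gamma$ expand into the same six terms and two copies of $B(u_\gamma,v_\gamma)$, which the third term cancels.
\end{proof}

\begin{lemma}\label{lem:pivot}
For any two profiles, some pivot sequence is good for both.
\end{lemma}

\begin{proof}
Choose the pivots independently and uniformly. For a fixed profile, the numbers of hits in the $h$ blocks are independent. Each has mean one third of the block length and lies in $[0,\ell]$, so its variance is at most $\ell^2/4$. By Kolmogorov's maximal inequality, the probability that some partial sum exceeds its mean by $\ell\sqrt h$ or more is at most $1/4$. The sequence is therefore good for both profiles with probability at least $1/2$.
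\end{proof}

\begin{theorem}\label{thm:correct}
\textsc{Count} returns $T$. Every value returned by \textsc{Visit} has absolute value at most $m^2$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rules} and~\ref{lem:pivot} and bilinearity, step 1 of \textsc{Visit} computes $F(A)$. Let $J=\{j\in[n]:j>\max A\}$. If a bucket is empty, then $F$ vanishes on its set and on all supersets. Unrolling the recursion, and then using \eqref{eq:F} and \eqref{eq:zeta}, gives
\[
\textsc{Visit}(A,G_A)=\sum_{A'\subseteq J}(-2)^{|A'|}F(A\cup A')
=\sum_{(i,i'):\,A\subseteq\conf(P^{(i)},P^{(i')})}(-1)^{|J\cap\conf(P^{(i)},P^{(i')})|}.
\]
This is a sum of at most $m^2$ signs. For $A=\varnothing$ there are exactly $m^2$ signs, of which $2T$ are negative, so the value is $m^2-4T$.
\end{proof}

\begin{theorem}\label{thm:group}
The residue of $(UW^{\mathsf T})[\Gamma,\Gamma']$ modulo $2^r$ is the number of anticommuting pairs in $\Gamma\times\Gamma'$. Consequently, the grouping algorithm returns $T$.
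\end{theorem}

\begin{proof}
A pair $(P,Q)$ contributes through column $(A,x)$ exactly when $A\subseteq\conf(P,Q)$ and $x=Q|_A$. Hence
\begin{equation}\label{eq:entry}
(UW^{\mathsf T})[\Gamma,\Gamma']=\sum_{(P,Q)\in\Gamma\times\Gamma'}\ \sum_{\substack{A\subseteq\conf(P,Q)\\1\le|A|\le r}}(-2)^{|A|-1}.
\end{equation}
Dropping the condition $|A|\le r$ adds only multiples of $2^r$. By \eqref{eq:zeta}, it turns the right side into the number of anticommuting pairs in $\Gamma\times\Gamma'$. That number is at most $g^2<2^r$, so it equals the residue. The residues sum to $2T$.
\end{proof}

\section{Running time, space, and optimality}

A table is stored as a lexicographically sorted list. An entry consists of a value and a pointer to a suffix of an original word. The tables $u_\alpha$ are segments of the list for $u$, and sums of tables are formed by merging. Applying a rule to $(u,v)$ therefore takes $O(t(|u|+|v|))$ time.

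Neither the size nor the total value of a table increases in passing to a child. Together with Theorem~\ref{thm:correct}, this shows that all counts fit in $O(1)$ words. Below, every term $o(t)$ depends on $t$ alone.

\begin{lemma}[Balanced cost]\label{lem:bal}
On tables of length $t\ge1$ and sizes $a,b$, \textsc{Balanced} takes time $O\bigl(t^2(a+b+2^{t/2}\sqrt{ab})\bigr)$.
\end{lemma}

\begin{proof}
Consider a call $(u,v)$ with sizes $a'\ge b'$; the other case is symmetric. The child for $\alpha$ has sizes $|u_\alpha|$ and at most $b'-|v_\alpha|$. The sizes of all children thus sum to at most $a'+2b'\le a'+b'+\sqrt{a'b'}$. By Cauchy--Schwarz,
\[
\sum_\alpha\sqrt{|u_\alpha|\,(b'-|v_\alpha|)}\le\sqrt{2a'b'}.
\]
So the sum of $\sqrt{|u||v|}$ over the calls at depth $j$ is at most $2^{j/2}\sqrt{ab}$. The sum of $|u|+|v|$ over these calls is then at most $a+b+\sum_{i<j}2^{i/2}\sqrt{ab}$. Summing over $j\le t$ and multiplying by $O(t)$ proves the claim.
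\end{proof}

The proof tracks the exponent $1/2$, at a growth factor of $\sqrt2$ per level. At the slightly larger exponent $\theta$, the average over the two rules grows more slowly. Put
\[
y=3(2/9)^\theta=\sqrt2\,(2/9)^{1/34}.
\]

\begin{lemma}[Six children]\label{lem:six}
For any tables $u,v$ of the same positive length, the three children under $\rL$ and the three children under $\rR$ together satisfy
\[
\sum_{(u',v')}(|u'||v'|)^\theta\le2y\,(|u||v|)^\theta.
\]
\end{lemma}

\begin{proof}
We may assume $|u||v|>0$. Let $p_\alpha=|u_\alpha|/|u|$ and $q_\alpha=|v_\alpha|/|v|$, so that $\sum_\alpha p_\alpha=\sum_\alpha q_\alpha=1$. The two children for $\alpha$ have size products at most $p_\alpha(1-q_\alpha)|u||v|$ and $q_\alpha(1-p_\alpha)|u||v|$. It suffices to prove
\begin{equation}\label{eq:six}
\sum_\alpha\Bigl[\bigl(\tfrac92p_\alpha(1-q_\alpha)\bigr)^\theta+\bigl(\tfrac92q_\alpha(1-p_\alpha)\bigr)^\theta\Bigr]\le6.
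\end{equation}
Fix $\alpha$ and drop the subscript. Put $z_1=\sqrt{\frac92p(1-q)}$ and $z_2=\sqrt{\frac92q(1-p)}$, so that the bracket equals $z_1^{18/17}+z_2^{18/17}$. We use three cases of the inequality of arithmetic and geometric means:
\begin{gather*}
17z^{18/17}\le16z+z^2,\qquad 16(z_1+z_2)\le16+4(z_1+z_2)^2,\\
8z_1z_2=36\sqrt{pq(1-p)(1-q)}\le36pq+9(1-p)(1-q).
\end{gather*}
They give
\begin{align*}
17\bigl(z_1^{18/17}+z_2^{18/17}\bigr)
&\le16+5(z_1^2+z_2^2)+8z_1z_2\\
&\le16+\tfrac{45}2(p+q-2pq)+36pq+9(1-p)(1-q)\\
&=25+\tfrac{27}2(p+q).
\end{align*}
The last expression sums over the three letters to $75+27=17\cdot6$, which proves \eqref{eq:six}.
\end{proof}

\begin{lemma}[Short tables]\label{lem:short}
If $D$ has length $t\ge1$ and size $s\le2^t$, then \textsc{Short}$(D,D,0)$ takes time $O(1.41^ts)$.
\end{lemma}

\begin{proof}
Apply a uniformly random schedule to a pair $(u,v)$. Condition on its first $i$ rules. By Lemma~\ref{lem:six}, the next rule multiplies the sum of $(|u'||v'|)^\theta$ over the current pairs by at most $y$ in expectation. The expected sum over the descendants is therefore at most $y^\ell(|u||v|)^\theta$. At least a fraction $1/(\ell+1)$ of all schedules are even. Allowing a factor $4$ for the rounding in $\varphi$, the even schedule of least score satisfies
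\[
\sum_{(u',v')}(|u'||v'|)^\theta\le4(\ell+1)\,y^\ell\,(|u||v|)^\theta.
\]
Since $(4(\ell+1))^{t/\ell}=2^{o(t)}$, the calls with $j=j^*$ satisfy
\begin{equation}\label{eq:leaves}
\sum\sqrt{|u||v|}\le\sum(|u||v|)^\theta\le2^{o(t)}\,y^{j^*}s^{18/17}.
\end{equation}
The first inequality holds because each $|u||v|$ is a nonnegative integer and $\theta>1/2$.

Each of $\rL$ and $\rR$ preserves the total size on one side and at most doubles it on the other. As the schedules are even, the sum of $|u|+|v|$ over the calls with a given $j$ is at most $2s\,2^{j/2}\le2s\,2^{0.495t}$. Trying all schedules in one call costs $6^\ell t^{O(1)}(|u|+|v|)$. So all work outside \textsc{Balanced} takes time $s\,2^{0.495t+o(t)}$.

By Lemma~\ref{lem:bal} and \eqref{eq:leaves}, the calls to \textsc{Balanced} take time at most $s\,2^{0.495t+o(t)}$ plus
\[
2^{o(t)}\,2^{(t-j^*)/2}\,y^{j^*}s^{18/17}
=2^{o(t)}\,s\cdot2^{t/2}\,s^{1/17}\,(2/9)^{j^*/34}
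\le2^{o(t)}\,s\,\bigl(2^{19}(2/9)^{0.99}\bigr)^{t/34}.
\]
Here we used $s\le2^t$ and $j^*\ge0.99t-\ell$. Finally,
\[
2^{0.495}<1.4094,\qquad 19\ln2-0.99\ln(9/2)<11.681<11.682<34\ln1.41.
\]
Both exponential bases are strictly below $1.41$, which absorbs the factor $2^{o(t)}$.
\end{proof}

\begin{lemma}[Long tables]\label{lem:long}
If $D$ has length $t\ge1$ and size $s>2^t$, then \textsc{Long}$(D)$ takes time $O(1.41^ts)$.
\end{lemma}

\begin{proof}
Splitting $D$ by radix sort takes $st^{O(1)}$ time. There are at most $(\ell+1)^{3h}=2^{o(t)}$ profiles and $3^h=2^{o(t)}$ pivot sequences. Fix a pair $(u,v)$ and its good sequence. Every word in either table has at most $j/3+\ell\lceil\sqrt h\,\rceil+\ell=j/3+o(t)$ hits among its first $j$ positions.

Label the calls at depth $j$ by words $e\in\{1,2,3\}^j$ that record which term of the rule was taken at each step. Let $\nu(e)$ be the number of $3$'s in $e$. Let $a_e$ be the size of the first table in call $e$, with $a_e=0$ if the call is not made.

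At a position that is not a hit, a word enters exactly one child, numbered $1$ or $2$. At a hit, it enters all three. Its contribution to $\sum_e2^{\nu(e)}a_e$ is thus multiplied by $1+1+2=4$ at each hit and is unchanged elsewhere. Merging and stopping at trivial cases only decrease the sum. Hence
\[
\sum_e2^{\nu(e)}a_e\le s\,4^{j/3+o(t)}.
\]
A table at depth $j$ has at most $3^{t-j}$ entries, so also
\[
\sum_e2^{-\nu(e)}a_e\le\bigl(1+1+\tfrac12\bigr)^j\,3^{t-j}.
\]
By Cauchy--Schwarz, and then because $\frac52\cdot4^{1/3}>3$ and $s>2^t$,
\[
\sum_ea_e\le2^{o(t)}\sqrt{s\,\bigl(\tfrac52\cdot4^{1/3}\bigr)^j\,3^{t-j}}
\le2^{o(t)}\,s\,\bigl(\tfrac54\cdot4^{1/3}\bigr)^{t/2}
=2^{o(t)}\,s\,(125/16)^{t/6}.
\]
The same bound holds for the second tables. Summing over the depths and the pairs of profiles, the time is $2^{o(t)}s\,(125/16)^{t/6}$. The claim follows from $125/16=7.8125<7.85<1.41^6$.
\end{proof}

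\begin{theorem}[Total complexity]\label{thm:main}
\textsc{Count} computes $T$ deterministically in time $O\bigl(\sum_{i=1}^m2.41^{w_i}\bigr)$, which is $O(2.41^km)$, and in space $O(mk^2)$. The implied constants are independent of $m$, $n$ and $k$.
\end{theorem}

\begin{proof}
Consider one call \textsc{Visit}$(A,G_A)$. Radix sort builds $D_A$ in time $O(\sum_{i\in G_A}(w_i+1))$. Step 2 takes the same time. It uses one global array of list heads indexed by the qubits in use. The heads that were touched are recorded, and they are detached and reset before the recursive calls begin. By Lemmas~\ref{lem:short} and~\ref{lem:long}, computing $F(A)$ takes $O(1.41^{|A|}|G_A|)$ time.

String $i$ lies in one bucket for each subset of its support. The total time is therefore
\[
O\Bigl(\sum_{i=1}^m\sum_{t=0}^{w_i}\binom{w_i}{t}\bigl(w_i+1+1.41^t\bigr)\Bigr)
=O\Bigl(\sum_{i=1}^m\bigl((w_i+1)2^{w_i}+2.41^{w_i}\bigr)\Bigr)
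=O\Bigl(\sum_{i=1}^m2.41^{w_i}\Bigr).
\]

The recursion of \textsc{Visit} has at most $k+1$ levels, and the pending buckets at one level occupy $O(mk)$ words. Only one value $F(A)$ is being computed at any moment. That computation stores at most $m$ words with their profiles, and $O(1)$ tables of size at most $m$ on each of at most $k+1$ levels. It needs $O(mk)$ further space.
\end{proof}

\begin{corollary}
Certification and the witness problem can be solved deterministically in time $O(2.41^km)$ and space $O(mk^2)$.
\end{corollary}

\begin{proof}
Compute $T$. If $T>0$, divide the list into four nearly equal parts. One of the six unions of two parts contains an anticommuting pair, and \textsc{Count} identifies such a union. Repeat on it until at most eight strings remain, and test those directly. The list sizes decrease geometrically.
\end{proof}

The bound of Theorem~\ref{thm:main} becomes quadratic near $k=0.79\log m$. The grouping algorithm remains truly subquadratic at every constant multiple of $\log m$.

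\begin{theorem}[Logarithmic locality]\label{thm:log}
Let $2\le\lambda\le m^{1/300}$ and $k\le\lambda\log m$. For any number of qubits, the count $T$, and a witness if $T>0$, can be computed deterministically in time
\[
m^{2-1/(300\log\lambda)}\polylog m.
\]
\end{theorem}

\begin{proof}
Put $K=\lambda\log m$ and $\delta=1/(300\log\lambda)$. Run the grouping algorithm with $r=\lfloor\delta\log m\rfloor$, which satisfies $1\le r\le K$. One string contributes to at most
\[
\rho=\sum_{t=1}^r\binom kt2^t\le(2eK/r)^r
\]
entries of each matrix. The function $x\mapsto(2eK/x)^x$ increases on $(0,2K]$, so
\[
\frac{\log\rho}{\log m}\le\delta\log\frac{2e\lambda}{\delta}
=\frac{\log(600e\,\lambda\log\lambda)}{300\log\lambda}
\le\frac{11+2\log\lambda}{300\log\lambda}<\frac1{20}.
\]
Thus $U$ and $W$ each have at most $m^{1.05}$ nonzero entries. Sorting builds them, arranged by column, in time $m^{1.05}\polylog m$.

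Call a column \emph{heavy} if it has more than $m^{0.9}$ nonzero entries in $W$, and \emph{light} otherwise. In each light column, multiply every nonzero entry of $U$ by every nonzero entry of $W$, and add the products into an $N\times N$ array. This takes at most $m^{1.05}\cdot m^{0.9}=m^{1.95}$ multiplications in all.

There are at most $m^{0.15}$ heavy columns. Since $g\le2^r\le m^{1/300}$, we have $N\ge m^{0.99}$, and so $m^{0.15}\le N^{0.17}$. Lemma~\ref{lem:cop} gives the contribution of the heavy columns modulo a prime between $m$ and $2m$, which is found by a sieve. Each entry of this contribution is a partial sum of \eqref{eq:entry}, so its absolute value is at most $g^22^r\rho<m/2$. The integer entries can therefore be recovered.

The total time is $(N^2+m^{1.95})\polylog m$. Here $N^2=O(m^22^{-r})=O(m^{2-\delta})$ and $2-\delta>1.95$. By Theorem~\ref{thm:group}, a nonzero residue identifies two groups that contain a witness, which a scan finds in $O(g^2k)$ time.
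\end{proof}

We next determine how far the dictionary approach of \cite{CL} can go. A \emph{pattern dictionary} assigns to each string, and to each subset $A$ of its support, a set of insertion keys and a set of query keys, all labeled by $A$. It is \emph{cancellation-free} if the query keys of $P$ and the insertion keys of $Q$ with label $A$ intersect exactly when $A\subseteq\conf(P,Q)$. The dictionary of \cite{CL} is of this kind, with $2^w$ insertion keys and $3^w$ query keys at weight $w$.

\begin{proposition}[Dictionaries]\label{prop:dict}
There is a cancellation-free dictionary with at most $\sqrt2\,(1+\sqrt2)^w$ keys per operation at weight $w$ that supports insertion and counts the inserted strings anticommuting with a query. In every cancellation-free dictionary, some operation at weight $w$ uses at least $(1+\sqrt2)^w$ keys.
\end{proposition}

\begin{proof}
For $|A|=t$, call the first $\lfloor t/2\rfloor$ positions of $A$ the front and the others the back. Inserting $Q$ increments the counters $(A,x)$ for which $x\in\calP^t$ differs from $Q$ at every front position and equals $Q$ on the back. A query $P$ sums the counters $(A,x)$ for which $x$ equals $P$ on the front and differs from $P$ at every back position. The two strings share one such key if $A\subseteq\conf(P,Q)$ and none otherwise. By \eqref{eq:zeta}, adding the sums for $A\ne\varnothing$ with weights $(-2)^{|A|-1}$ answers the query. Each operation uses at most $\sum_t\binom wt2^{\lceil t/2\rceil}\le\sqrt2\,(1+\sqrt2)^w$ keys.

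The lower bound is a rectangle argument of the standard kind \cite{JS,Ye}. Consider the $3^w$ strings on a fixed support, and fix a subset $A$ of size $t$. Suppose a key with label $A$ is queried by $a$ of these strings and inserted by $b$ of them. At each position of $A$, the two families use disjoint sets of letters, so $ab\le2^t9^{w-t}$. Hence
\[
a+b\ge2\sqrt{ab}\ge\frac{2ab}{2^{t/2}3^{w-t}}.
\]
The keys must cover $6^t9^{w-t}$ ordered pairs, so the sum of $a+b$ over these keys is at least $2\cdot3^w\,2^{t/2}$. On average, the $2\cdot3^w$ operations thus use at least $2^{t/2}$ keys with label $A$. Summing over $A$ gives $(1+\sqrt2)^w$.
\end{proof}

Finally, we relate further progress to the Orthogonal Vectors problem. Its input is two lists of $M$ vectors in $\{0,1\}^d$, and it asks for a pair, one from each list, with integer inner product zero. The Orthogonal Vectors conjecture states that no single $\varepsilon>0$ allows time $O(M^{2-\varepsilon})$ at $d=c\log M$ for every constant $c$. It has usually been derived from the Strong Exponential Time Hypothesis. A refutation of the weaker Exponential Time Hypothesis has now been announced \cite{ETH}, so we state our result as a reduction. To our knowledge the conjecture itself is open. Reductions to counting orthogonal pairs modulo two are known (see \cite{WilRed} and the discussion in \cite{AL}). We include a short version for Pauli strings.

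\begin{proposition}[Reduction]\label{prop:ov}
Let $0<\varepsilon\le1/2$. Suppose that, for every constant $\lambda$, the count $T$ can be computed in time $O(m^{2-\varepsilon})$ when $k\le\lambda\log m$. Then, for every constant $c$, orthogonal pairs in dimension $d\le c\log M$ can be counted in time $O(M^{2-\varepsilon/2})$.
\end{proposition}

\begin{proof}
Put $b=\lceil2c/\varepsilon\rceil$. Pad the vectors with zeros and cut them into $f=\lceil d/b\rceil$ blocks of $b$ bits, so that $2^f\le2M^{\varepsilon/2}$. For $x$ in the first list and $x'$ in the second, let $e_i\in\{0,1\}$ indicate that their blocks $x_i$ and $x'_i$ are orthogonal.

Take one qubit for each $(i,z)\in[f]\times\{0,1\}^b$, which makes $O(\log M)$ qubits. For each $S\subseteq[f]$, form $2M$ strings. The string of $x$ has $X$ on the qubits $(i,x_i)$ with $i\in S$. The string of $x'$ has $Z$ on the qubits $(i,z)$ with $i\in S$ and $z$ orthogonal to $x'_i$. Strings from the same list commute, and the strings of $x$ and $x'$ have $\sum_{i\in S}e_i$ conflicts. If $T_S$ is the count for this instance, the number of orthogonal pairs is
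\[
\sum_{x,x'}\prod_{i=1}^f\frac{1-(-1)^{e_i}}2=2^{-f}\sum_{S\subseteq[f]}(-1)^{|S|}\,(M^2-2T_S).
\]
The $2^f$ counts take time $O(M^{2-\varepsilon/2})$ in total.
\end{proof}

\begin{corollary}
Assume the Orthogonal Vectors conjecture, and let $\varepsilon>0$. No algorithm computes $T$ in time $2^{o(k)}m^{2-\varepsilon}$. For any bound $k(m)=\omega(\log m)$ on the weights, no algorithm computes $T$ in time $O(m^{2-\varepsilon})$.
\end{corollary}

\begin{proof}
Either algorithm would satisfy the hypothesis of Proposition~\ref{prop:ov} with $\min(\varepsilon,1)/2$ in place of $\varepsilon$.
\end{proof}

\section{Example}

Take the four strings $XY$, $YZ$, $YI$ and $ZY$. We write tables as formal sums of words. The buckets with $A\ne\varnothing$ have tables
\[
D_{\{1\}}=X+2Y+Z,\qquad D_{\{2\}}=2Y+Z,\qquad D_{\{1,2\}}=XY+YZ+ZY.
\]
The first two give $F(\{1\})=10$ and $F(\{2\})=4$. For $u=D_{\{1,2\}}$ we have $u_X=Y$, $u_Y=Z$ and $u_Z=Y$. Rule $\rL$ gives
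\[
F(\{1,2\})=B(Y,Y+Z)+B(Z,2Y)+B(Y,Y+Z)=1+2+1=4,
\]
where two words have merged in the middle child. Rule $\rS_Y$ gives the same value, as $2B(Y+Z,Y+Z)-2B(Z,Z)=4$. Hence
\[
\textsc{Visit}(\varnothing,[4])=16-2(10+4)+4\cdot4=4,\qquad T=(16-4)/4=3.
\]
The three anticommuting pairs are $\{XY,YI\}$, $\{XY,ZY\}$ and $\{YI,ZY\}$.

\section{Conclusion}

Anticommuting pairs among $m$ strings of weight at most $k$ can be counted deterministically in time $O(2.41^km)$, with space polynomial in $k$. Counting is truly subquadratic for every $k=O(\log m)$, and under the Orthogonal Vectors conjecture this is the full range.

The step from $1+\sqrt2$ to $2.41$ and the use of rectangular matrix multiplication both carry large constants. For an implementation, the natural choices are the dictionary of Proposition~\ref{prop:dict}, or \textsc{Visit} with \textsc{Balanced} in every bucket. By Lemma~\ref{lem:bal}, the latter takes time $O(k^2(1+\sqrt2)^km)$ in space $O(mk^2)$. We do not claim that $2.41$ is optimal. Enumerating the buckets already costs $2^k$ per string, so a base below $2$ would need a different approach.

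\end{document}
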